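\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\title{Online Multi-unit Allocation Beyond Two Thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\E{{\mathbb E}}

\begin{document}
\maketitle

\begin{abstract}
We give a $0.7$-competitive algorithm for the online multi-unit allocation
problem, in which an unknown number of perishable copies of an item are sold
at a single price. The best previous ratio was $1/2$, due to Chakraborty and
Devanur, who conjectured that $2/3$ can be reached. We also show that the upper
bound $e/(e+1)$ of Mahdian and Saberi is not the optimal ratio. It can be attained
when the bids take two values, but with three values no algorithm is
$0.7304$-competitive. Our algorithm runs in polynomial time and has the best
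possible ratio on every bid-profile.
\end{abstract}

\section{Introduction}
We show that the optimal competitive ratio of the online multi-unit allocation
problem lies between $0.7$ and $0.7304$. The bounds known earlier were $1/2$
\cite{CD} and $e/(e+1)=0.7310\ldots$ \cite{MS}.

\begin{definition}{\bf Online Multi-unit Allocation Problem}
The seller is given bids $u_1\ge u_2\ge\dots\ge u_N>0$, each for one copy of an
item. Copies then arrive one by one, and their number $M$ is not known in advance.
Each copy must be given to a bid or thrown away on arrival. At the end all
winners pay a common price, which may not exceed any winning bid. So allocating
$l$ copies, to the highest bids, earns $lu_l$.
\end{definition}

\begin{definition}{\bf Competitive Ratio}
Let $OPT(M)=\max_{l\le\min\{M,N\}}lu_l$. A randomized algorithm is
{\em $c$-competitive} on a bid-profile if for every fixed $M$ its expected
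revenue is at least $c\cdot OPT(M)$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a polynomial time allocation algorithm that is $0.7$-competitive on
every bid-profile. The same algorithm is $e/(e+1)$-competitive when the bids take
at most two distinct values.
\end{theorem}

\begin{theorem}\label{thm:upper}
There is a bid-profile with three distinct values on which no randomized
algorithm is $0.7304$-competitive.
\end{theorem}

Theorem \ref{thm:main} exceeds the ratio $2/3$ conjectured in \cite{CD}. The natural
guess for the optimal ratio would then be $e/(e+1)$, and Theorem \ref{thm:upper}
refutes it. We do not determine the optimal ratio exactly.

The revenue $lu_l$ rises to a peak, drops, and needs a gap of some length $D$ to
recover. It helps to consider a single gap first. Let the algorithm wait at the
peak, and let the probability that it has left within time $\sigma\le D$ be
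$(1-c)e^{\sigma/D}$. The gains of the runs that have left then pay for the losses
of the runs that are leaving. When the gap ends, the algorithm is allocating with
probability $(1-c)e$. This keeps pace with the optimum as long as
$(1-c)e\ge c$, that is, $c\le e/(e+1)$.

With several gaps there are two difficulties. Many runs reach the next peak late,
and some are still sitting at an old peak. Our main observation is that the late
runs are useful. A run that is still approaching a peak has the high price, just as a
waiting run does, but it discards nothing. We keep a lower bound on the
contribution of such runs, and spend it in one of two ways. At a short gap it lets
us cross with little waiting. At a long gap it pays for emptying the old peak.

The problem is due to Mahdian and Saberi \cite{MS}, who gave a $1/4$-competitive
algorithm. They proved their upper bound with one high bid and many low bids, and
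our hard instance adds a middle value to theirs. From Chakraborty and Devanur
\cite{CD} we take the description by peaks and gaps, the idea of scaling the waiting
time by the longest gap so far, and the suggestion of staying at a peak with constant
probability. The exponential waiting law is familiar from randomized ski rental
\cite{KMMO}. Writing an online algorithm as a linear program is also a known device;
see for instance \cite{BJS}. Truthful auctions with online supply are studied in
\cite{MS,CD,DH} for revenue and in \cite{BBR} for welfare. We prove nothing new about
truthfulness. However, the reduction in \cite[Section 4]{CD} is stated for an arbitrary
$\alpha$-competitive allocation algorithm, so it can now be used with $\alpha=0.7$.

\section{An Algorithm for the Allocation Problem}\label{sec:alg}
Let $\alpha_{t,l}$ stand for the probability that exactly $l$ of the first $t$ copies are
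allocated. Let $\beta_{t,l}$ stand for the probability that exactly $l$ of the first $t-1$
copies are allocated and copy $t$ is allocated too. We maximize $\lambda$ subject to
\[
0\le\beta_{t,l}\le\alpha_{t-1,l},\qquad
\alpha_{t,l}=\alpha_{t-1,l}-\beta_{t,l}+\beta_{t,l-1},\qquad
\sum_{k\ge1}\alpha_{t,k}\,ku_k\ge\lambda\, OPT(t)
\]
for $1\le t\le N$ and $0\le l\le N$. Here $\alpha_{0,0}=1$, $\alpha_{0,l}=0$ for $l>0$,
and $\beta_{t,-1}=0$.

\subsection*{Pseudocode}
\noindent 1. Solve the linear program, and set $l=0$.\\
2. When copy $t\le N$ arrives:\\
3. \hspace{0.25in} with probability $\beta_{t,l}/\alpha_{t-1,l}$, give it to bid $l+1$
and increase $l$;\\
4. \hspace{0.25in} otherwise discard it.\\
5. Discard all copies after the $N$-th.

\medskip
By induction on $t$, the number of copies allocated has distribution
$\alpha_{t,\cdot}$, so the algorithm is $\lambda$-competitive. Conversely, any
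$c$-competitive algorithm gives a feasible solution with $\lambda=c$. Hence our
algorithm has the best possible ratio on every bid-profile. To prove Theorem
\ref{thm:main} it is enough to show that some algorithm has the stated ratios.

\section{Competitive Analysis}
We first make the problem continuous. Call $l$ a record if $lu_l>ku_k$ for all $k<l$.
Among records with the same bid keep only the largest. This leaves the {\em peaks}
$b_1<\dots<b_r$. Their prices $p_i=u_{b_i}$ strictly decrease, while $p_ib_i$ strictly
increases. Put $b_0=0$, and for $1\le i<r$ put
\[
a_i=p_ib_i/p_{i+1},\qquad D_i=a_i-b_i .
\]
Then $b_i<a_i<b_{i+1}$. We call $[b_i,a_i]$ a {\em gap}. Let $f(0)=0$ and $f(x)=p_ix$ on
$(b_{i-1},b_i]$, and let $F(t)=\max_{x\le t}f(x)$. Thus $F=p_{i+1}a_i$ on the gap
$[b_i,a_i]$, and $F(t)=p_{i+1}t$ on $[a_i,b_{i+1}]$. Every record in $(b_{i-1},b_i]$ has
bid $p_i$, so $OPT(t)\le F(t)$ for integers $t\le b_r$.

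\begin{lemma}\label{lem:round}
Let $X_t$ be a random nondecreasing $1$-Lipschitz path with $X_0=0$ and
\begin{equation}\label{eq:goal}
\E f(X_t)\ge cF(t)
\end{equation}
for $0\le t\le b_r$. Then there is a $c$-competitive algorithm.
\end{lemma}
\begin{proof}
Take $\xi$ independent and uniform in $[0,1)$. Allocate so that
$l=\lfloor X_t+\xi\rfloor$ of the first $t$ copies are sold. This number grows by $0$ or
$1$ at each step. Given $X_t$, it has mean $X_t$ and is at most $\lceil X_t\rceil$. So the
conditional expected revenue is at least $X_tu_{\lceil X_t\rceil}\ge f(X_t)$. After time
$b_r$ the optimum is constant, and we stop allocating.
\end{proof}

\subsection{Gates}
Our path moves at unit speed, except that it may wait at the peaks. It depends on one
random number $U$, uniform in $(0,1]$. At each peak $b=b_i$ with $i<r$ we put a {\em gate}.
It is specified by a deterministic, nonincreasing, right-continuous function
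$\rho(t)\in[0,1]$ for $t\ge b$, called its {\em reserve}. The earlier gates determine
\[
G(t)=\Pr[X_t\ge b]\qquad\mbox{and}\qquad \Lambda(t)=\E[\min\{X_t,b\}]/b .
\]
The path {\em leaves} $b$ at the first time $t\ge b$ at which
\[
U\le S(t):=\min\{G(t),(\Lambda(t)-\rho(t))^+\}.
\]
The function $S$ is nondecreasing and right-continuous. By induction on the gates, the
path has reached $b$ by time $t$ exactly when $U\le G(t)$. So it never leaves before it
arrives. A gate with reserve $1$ is {\em closed}, since $S=0$. A gate with reserve $0$ is
{\em open}, since $S=G$.

Write $\E[Z;B]$ for $\E[Z{\bf 1}_B]$. We use three quantities attached to a gate:
\[
q=G-S,\qquad \pi=\Lambda-G=\E[X_t/b;\,X_t<b],\qquad R=\Lambda-S=\E[X_t/b;\,U>S].
\]
Here $q$ is the probability of waiting at the gate, $\pi$ is the weight of the runs
approaching it, and $R$ is the weight of the runs that have not left it. From the
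definition of $S$,
\begin{equation}\label{eq:gate}
q\le(\rho-\pi)^+,\qquad R=\max\{\pi,\min\{\Lambda,\rho\}\}.
\end{equation}
Let $Q(t)$ be the sum of $q(t)$ over all gates. Then $\frac{d}{dt}\E X_t=1-Q(t)$. (All
derivatives are taken almost everywhere.) For any event $B$ and $t\le t'$,
\begin{equation}\label{eq:move}
\E[X_{t'};B]\ge\E[X_t;B]+(t'-t)\Pr[B]-\int_t^{t'}Q .
\end{equation}
A gate that is not reached before time $t'$ on the event $B$ can be left out of $Q$ here.

For $x\le b_{i+1}$ we have $f(x)=p_{i+1}x+\sum_{j\le i}(p_j-p_{j+1})x{\bf 1}[x\le b_j]$.
Also $(p_j-p_{j+1})b_j=p_{j+1}D_j$. Therefore, for $b_i\le t\le b_{i+1}$,
\begin{equation}\label{eq:rev}
\E f(X_t)\ge p_{i+1}\E X_t+\sum_{j\le i}p_{j+1}D_jR_j(t).
\end{equation}

\subsection{The Invariant}
In this subsection $c$ is either $0.7$ or $e/(e+1)$. Put
\[
\gamma=1-c,\qquad \mu=\gamma e,\qquad \nu=1-\mu,\qquad \delta=\mu-c=\gamma-\nu .
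\]
For both values of $c$ we have $\delta\ge0$ and $0<\nu<c$. Let $g(\sigma)=\gamma e^\sigma$. Let
$h(\sigma)=1-g(\sigma)$ on $[0,1]$ and $h(\sigma)=\nu$ for $\sigma\ge1$. So $h$ decreases from
$c$ to $\nu$, and $h'=h-1$ on $(0,1)$. We write $h_D(\sigma)=h(\sigma/D)$. Let $Y_t=t-X_t$ be the
amount discarded, which is nondecreasing in $t$.

\begin{definition}
Let $b_*$ be a peak whose gap has length $D_*$, and let $t\ge b_*+D_*$. The state at
time $t$ is {\em good, with anchor $b_*$}, if the following hold.
\begin{description}
\item[(G0)] The gate at $b_*$ has reserve $\nu$ and $\Lambda_*(t)\ge c$. All other gates at peaks
smaller than $t$ are open.
\item[(G1)] $\E X_t\ge ct-\nu D_*$.
\item[(G2)] For $0\le\sigma<D_*$ we have $\Pr[Y_t>\sigma]\ge h_{D_*}(\sigma)$ and
\[
\E[X_t+\sigma;\,Y_t>\sigma]\ge t\,h_{D_*}(\sigma)-\int_\sigma^{t-b_*}h_{D_*}.
\]
\end{description}
\end{definition}

Since $\Lambda_*$ is nondecreasing and $c>\nu$, (G0) and (\ref{eq:gate}) show that from then on
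$R_*$ is at least the reserve of the anchor.

\begin{lemma}\label{lem:between}
Suppose the state at $a_i$ is good, and keep the reserves unchanged until $b_{i+1}$. Then
on $[a_i,b_{i+1}]$ the state is good and (\ref{eq:goal}) holds.
\end{lemma}
\begin{proof}
We have $Q\le\nu$. So $\E X_t$ grows at rate at least $\mu\ge c$, which gives (G1). For (G2)
apply (\ref{eq:move}) to $B=\{Y_{a_i}>\sigma\}\subseteq\{Y_t>\sigma\}$. The gain is at least
$(t-a_i)(h_{D_*}(\sigma)-\nu)$, which is the increase of the right side of (G2). Finally,
(\ref{eq:rev}) gives $\E f(X_t)\ge p_{i+1}(\E X_t+\nu D_*)\ge cF(t)$.
\end{proof}

Now consider a gap $[b,a]=[b_i,a_i]$ of length $D$. From here on we measure time from $b$,
so $\pi(\sigma),R(\sigma),Q(\sigma),\dots$ refer to time $b+\sigma$. Gate quantities without a
subscript belong to the gate at $b$. Define the {\em deficit}
\[
K(\sigma)=ca-\E X_{b+\sigma},\qquad\mbox{so that}\qquad K'=Q-1 .
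\]
Since $p_i/p_{i+1}=a/b$, inequality (\ref{eq:rev}) shows that (\ref{eq:goal}) holds at time
$b+\sigma\le a$ provided
\begin{equation}\label{eq:cover}
K(\sigma)\le DR(\sigma)+\frac ab\,D_*R_*(\sigma).
\end{equation}
The last term is absent in the first gap.

For $0\le\sigma<D$ let $B_\sigma=\{U>S(\sigma)\}$. On this event the path leaves $b$ after time
$b+\sigma$, if at all, so $Y_a>\sigma$. Hence by (\ref{eq:move}),
\begin{equation}\label{eq:renew}
\E[X_a+\sigma;\,Y_a>\sigma]\ge bR(\sigma)+D\Pr[B_\sigma]-\int_\sigma^DQ .
\end{equation}
The next lemma tells us when $b$ can be made the new anchor.

\begin{lemma}\label{lem:anchor}
Let $0\le s<D$. Suppose the gate at $b$ is closed on $[0,s)$, all earlier gates are open from
$s$ on, and $\Lambda(s)\ge c$. Let $\varphi$ be piecewise continuous with
$0\le\varphi\le\min\{\pi,h_D\}$ on $[s,D)$, and put
\[
x(\sigma)=\int_\sigma^De^{(\sigma-y)/D}\varphi(y)\,dy .
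\]
Suppose that $x\le\gamma D$ and $K(s)\le Dh_D(s)+x(s)$. Then $\rho=h_D+x/D$ is a valid reserve
on $[s,D]$. With this reserve (\ref{eq:cover}) holds on $[s,D]$, and the state at $a$ is good
with anchor $b$.
\end{lemma}
\begin{proof}
We have $\varphi\le\rho\le c+\gamma=1$ and $D\rho'=\rho-\varphi-1\le0$, so the reserve is valid. By
(\ref{eq:gate}),
\[
Q\le\rho-\varphi=h_D+x'.
\]
Thus $K'\le D\rho'$, and $K\le D\rho$ on $[s,D]$. This gives (\ref{eq:cover}) when $R\ge\rho$.
Otherwise $R\ge\Lambda\ge c$, and then $\E X_{b+\sigma}+DR\ge(b+D)\Lambda\ge ca$, which again gives
(\ref{eq:cover}). As $\rho(D)=\nu$, we also get (G0) and (G1).

For (G2) fix $\sigma<D$. If $S(\sigma)>0$, then $\sigma\ge s$ and
$\Pr[B_\sigma]\ge R(\sigma)\ge\rho(\sigma)\ge h_D(\sigma)$. Moreover
$\int_\sigma^DQ\le\int_\sigma^Dh_D-x(\sigma)$. So (G2) follows from (\ref{eq:renew}). If
$S(\sigma)=0$, then $Y_a>\sigma$ always. In that case (G1) and $\nu\le h_D\le c$ give
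\[
\E[X_a+\sigma]\ge ca-\nu(D-\sigma)\ge a\,h_D(\sigma)-\int_\sigma^Dh_D .\qedhere
\]
\end{proof}

Up to time $b_1$ we have $X_t=t$, and (\ref{eq:goal}) is trivial. In the first gap
$\Lambda=1$ and $K(0)=ca-b\le cD$, so Lemma \ref{lem:anchor} applies with $s=0$ and $\varphi=0$.
If the bids take at most two values, there is no other gap. Lemmas \ref{lem:between} and
\ref{lem:round} with $c=e/(e+1)$ then prove the second claim of Theorem \ref{thm:main}.

\subsection{Analyzing the Two Cases}
From now on $c=0.7$, so that
\[
\gamma=0.3,\qquad \mu=0.81548\ldots,\qquad \nu=0.18451\ldots,\qquad \delta=0.11548\ldots
\]
Suppose the state at the start of a gap $[b,a]$ is good, with anchor $b_*$. We choose the
reserves so that (\ref{eq:cover}) holds for $0\le\sigma<D$ and the state at $a$ is good. By
induction and Lemmas \ref{lem:between} and \ref{lem:round}, this proves Theorem \ref{thm:main}.

Rescale time and position so that $D_*=1$. Put $\tau=b-b_*$ and $\omega=1/\tau$, so that
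$b\ge\tau\ge1$. For $0\le\sigma\le1$ let
\[
H(\sigma)=\int_\sigma^\tau h=g(\sigma)-\sigma+\nu\tau .
\]
Let $A(\sigma)$ be the reserve we give the anchor at time $b+\sigma$, and let
$W(\sigma)=\int_0^\sigma A$. On the event $Y_b>\sigma$ we have $X_{b+\sigma}<b$, so between times
$b$ and $b+\sigma$ the path can wait only at the anchor. Hence (G2) and (\ref{eq:move}) give
\begin{equation}\label{eq:pi}
\pi(\sigma)\ge h(\sigma)-\frac{H(\sigma)+W(\sigma)}{b}\qquad(0\le\sigma<1).
\end{equation}

We need two sets of elementary inequalities, which are proved in the Appendix.

\begin{lemma}\label{lem:num1}
Let $0\le v\le1$ and $z=\mu v-v^3/9-(\delta-1/9)$. For $0\le\sigma\le1-v$,
\[
\frac{v^2}3\le\mu-g(\sigma)\qquad\mbox{and}\qquad
z-\frac{v^2}3\le\min\{\mu-g(\sigma),\;1-2g(\sigma)+\mu\sigma\}.
\]
\end{lemma}

\begin{lemma}\label{lem:num2}
Let $s=0.36$, $A(\sigma)=\nu(1-\sigma/s)^+$ and $0\le\omega\le1$. Put
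\[
C_0(\sigma)=-\nu+\int_0^\sigma(h-A),\qquad
\varphi(\sigma)=\mu-g(\sigma)+\omega\left(\sigma-g(\sigma)-\frac{\nu s}2\right).
\]
\begin{enumerate}
\item $C_0+A\ge0$ on $[0,s]$.
\item $\varphi\ge0$ on $[s,1]$, and $\int_s^1h<\gamma$.
\item $\int_s^1e^{s-\sigma}\varphi(\sigma)\,d\sigma+C_0(s)+\delta(1-\omega)(1-e^{-s})\ge\gamma(e^s-1)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Case 1:} $[D\le1]$
We keep the anchor, with $A\equiv\nu$. For $0\le\sigma\le D$ let $v=1-\sigma/D$, and let $z=z(\sigma)$
be as in Lemma \ref{lem:num1}. The lemma applies because $\sigma\le1-v$. We have
\[
z(0)=c,\qquad z(D)=1/9-\delta<0,\qquad Dz'=v^2/3-\mu<0 .
\]
Give the new gate the reserve $\rho=(z-\nu/b)^+$, and leave it open from time $a$ on. By (G1),
$\Lambda(\sigma)\ge\Lambda(0)\ge c-\nu/b\ge\rho(\sigma)$. So $R=\max\{\pi,\rho\}$.

Inequality (\ref{eq:pi}) reads $\pi\ge\psi-\nu/b$, where
\[
\psi(\sigma)=h(\sigma)-\frac{H(\sigma)+\nu\sigma-\nu}{b}
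=h(\sigma)-\frac{g(\sigma)-\mu\sigma+\nu(\tau-1)}{b}.
\]
Put $\hat q=(z-\psi)^+$. Then for $0\le\sigma<D$,
\begin{equation}\label{eq:qhat}
q\le\hat q,\qquad R\ge\max\{\psi,z\}-\nu/b=\psi+\hat q-\nu/b .
\end{equation}
The numerator in $\psi$ is nonnegative, since $H(\sigma)\ge\nu(1-\sigma)$. As $b\ge\tau$, we get
\[
\psi\ge(1-\omega)(\mu-g)+\omega(1-2g+\mu\sigma).
\]
So $\hat q\le v^2/3$ by Lemma \ref{lem:num1}. The same lemma shows that $\hat q$ is nonincreasing,
because
\[
(z-\psi)'=\frac{v^2/3-\mu}{D}+g+\frac{g-\mu}{b}\le\frac{v^2}3-\mu+g\le0 .
\]

Now $K(0)\le cD+\nu$ by (G1), and $K'\le\nu+v^2/3-1=Dz'$. Therefore
\[
K\le\nu+Dz=D(z-\nu/b)+\frac ab\,\nu .
\]
This gives (\ref{eq:cover}). At $\sigma=D$ it gives $K(D)\le\nu$, which is (G1) at time $a$.
Condition (G0) is clear, and so is the first part of (G2).

We turn to the second part of (G2). If $D\le\sigma<1$, then on the event $Y_b>\sigma$ the new gate
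is not reached before time $a$, and the argument of Lemma \ref{lem:between} applies. If $\sigma<D$,
then $B_\sigma\supseteq\{Y_b>\sigma\}$, so $\Pr[B_\sigma]\ge h(\sigma)$. By (\ref{eq:renew}) and
(\ref{eq:qhat}),
\begin{align*}
\E[X_a+\sigma;\,Y_a>\sigma]
&\ge\big(bh(\sigma)-H(\sigma)-\nu\sigma+b\hat q(\sigma)\big)+Dh(\sigma)-\nu(D-\sigma)-\int_\sigma^D\hat q\\
&=ah(\sigma)-\int_\sigma^{\tau+D}h+\Big(b\hat q(\sigma)-\int_\sigma^D\hat q\Big).
\end{align*}
The last bracket is nonnegative, since $\hat q$ is nonincreasing and $D\le1\le b$. So the state at
$a$ is good, with the same anchor.

\medskip
\noindent\textbf{Case 2:} $[D>1]$
We move the anchor to $b$. Take $s,A,C_0$ and $\varphi$ from Lemma \ref{lem:num2}. The old anchor gets
the reserve $A$, so it is open from $s$ on. The new gate is closed on $[0,s)$.

For $0\le\sigma\le s$ the path has not passed $b$. Put $C=\E X_{b+\sigma}-cb$, so that
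$\Lambda=c+C/b$ and $K=cD-C$. Since $G=\Lambda-\pi$,
\[
C'\ge1-G-A=\gamma-C/b+\pi-A .
\]
We have $C_0=\delta+\sigma-g-W$, and hence $H+W=\delta+\nu\tau-C_0$. Substituting (\ref{eq:pi}) and
using $b\ge\tau$,
\[
(C-C_0)'+\frac{C-C_0}{b}\ge\gamma-\frac{\delta+\nu\tau}{b}\ge\delta(1-\omega).
\]
By (G1), $C(0)\ge C_0(0)$. Integrating, and using $b\ge1$, we get
\begin{equation}\label{eq:cash}
C(\sigma)\ge C_0(\sigma)+\delta(1-\omega)(1-e^{-\sigma})\qquad(0\le\sigma\le s).
\end{equation}
By Lemma \ref{lem:num2}(1), $C+A\ge0$ on $[0,s]$. While the gate is closed $R=\Lambda$, and
$DR+\frac abA-K=\frac ab(C+A)$. So (\ref{eq:cover}) holds on $[0,s)$. Also $C(s)\ge0$, that is,
$\Lambda(s)\ge c$.

We now apply Lemma \ref{lem:anchor}, using $\varphi$ on $[s,1)$ and $0$ on $[1,D)$. On $[s,1)$ we have
$W=\nu s/2$ and $\varphi=h-(H+W)/\tau$. So $\varphi\le\pi$ by (\ref{eq:pi}), and $\varphi\le h\le h_D$.
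By Lemma \ref{lem:num2}(2), $\varphi\ge0$ and $x\le\int_s^1h<\gamma D$. Finally, $D(e^{s/D}-1)$ decreases
in $D$. So by (\ref{eq:cash}) and Lemma \ref{lem:num2}(3),
\begin{align*}
K(s)-Dh_D(s)&=\gamma D(e^{s/D}-1)-C(s)\le\gamma(e^s-1)-C(s)\\
&\le\int_s^1e^{s-\sigma}\varphi(\sigma)\,d\sigma\le x(s).
\end{align*}
All the hypotheses of Lemma \ref{lem:anchor} hold. So (\ref{eq:cover}) holds in the rest of the gap,
and the state at $a$ is good with anchor $b$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{An Upper Bound Below $e/(e+1)$}
In this section we prove Theorem \ref{thm:upper}. We use a memoryless supply, against which the only
useful decision is where to stop. We then choose three bid values so that the three sensible stopping
points are equally good.

Fix $L>0$ and put
\[
d=1-e^{-L},\qquad p=1/d,\qquad p'=\frac{pL}{L+1}.
\]
For a large integer $n$ let $k=\lfloor Ln\rfloor$. The bids are $u_1=n$, then $u_l=p$ for $2\le l\le k$,
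and $u_l=p'$ for $k<l\le n^2$. Let $\Pr[M\ge t]=\theta^{t-1}$ for $t\ge1$, where $\theta=1-1/n$. As
$n\to\infty$, $M/n$ converges in distribution to an exponential variable $Z$ of mean $1$. Its second moment
stays bounded, so the expectations below converge.

Consider a deterministic algorithm. It makes its $l$-th allocation at time $l+y_l$ if the supply lasts that
long, where $0\le y_1\le y_2\le\dots\le\infty$. Let $\Delta_1=u_1$ and $\Delta_l=lu_l-(l-1)u_{l-1}$. The
expected revenue is at most $\sum_l\theta^{y_l}\theta^{l-1}\Delta_l$. The weights $\theta^{y_l}$ are
nonincreasing and lie in $[0,1]$. Summing by parts, the expected revenue is at most $\max_jV_j$, where
\[
V_j=\sum_{l\le j}\theta^{l-1}\Delta_l
\]
is the expected revenue from allocating $\min\{M,j\}$ copies. We have $V_1=n$. For $2\le j\le k$,
\[
\frac{V_j}n\le\frac{1+p\,\E\min\{M,k\}}n\longrightarrow p(1-e^{-L})=1 .
\]
For $j>k$,
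\begin{align*}
\frac{V_j}n&\le\frac{1+p\,\E[M;M\le k]+p'\,\E[M;M>k]}n\\
&\longrightarrow p\big(1-(L+1)e^{-L}\big)+p'(L+1)e^{-L}=1 .
\end{align*}
So every algorithm, deterministic or randomized, has expected revenue at most $(1+o(1))n$.

On the other hand, $\E\,OPT(M)/n$ tends to $\E\max\{1,\,p\min\{Z,L\},\,p'Z\}$. As a function of $Z$, this
maximum starts at $1$. It has slope $p$ on $(d,L)$, slope $p'$ on $(L+1,\infty)$, and is flat elsewhere. Its
expectation is therefore
\[
\Phi(L)=1+p(e^{-d}-e^{-L})+p'e^{-L-1}.
\]
For $L=2.4$ we have $d=0.90928\ldots$, and the last two terms exceed $0.34323$ and $0.02590$. Thus
$\Phi(2.4)>1.36913$ and $0.7304\,\Phi(2.4)>1$. A $0.7304$-competitive algorithm would earn at least
$0.7304\,\E\,OPT(M)$, which is impossible for large $n$. \qed

\section{Conclusion and Open Problems}
The algorithm of Section \ref{sec:alg} attains the optimal competitive ratio, and we have placed this ratio
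between $0.7$ and $0.7304$. Its exact value remains open. We conjecture that it is
$1/\max_L\Phi(L)$, the best bound that the family in the previous section can give.

Our analysis gives something away in two places. It keeps the reserve of the anchor at $\nu$ until a longer
gap appears, although the surplus earned between gaps could be used to lower it. It also ignores the fact that
the delay imposed at one short gap makes later short gaps cheaper. A better bound will probably have to use both.

\part*{Appendix}
\appendix

\section{Proof of Lemma \ref{lem:num1}}
Since $\sigma\le1-v$ and $0\le v\le1$,
\[
\mu-g(\sigma)\ge\mu(1-e^{-v})\ge\mu\left(v-\frac{v^2}2+\frac{v^3}8\right)\ge\frac{\mu v}2\ge\frac{v^2}3 .
\]
This is the first claim. Next, $\mu/2-1/3<0.075$, $\mu/8+1/9>0.2$ and $\delta-1/9>0.004$. So the cubic lower
bound above gives
\[
z-\frac{v^2}3-(\mu-g(\sigma))\le0.075v^2-0.2v^3-0.004 .
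\]
The right side is largest at $v=1/4$, where it is negative.

It remains to compare $z-v^2/3$ with $1-2g(\sigma)+\mu\sigma$. The difference
$(1-2g+\mu\sigma)-(\mu-g)=\nu-g+\mu\sigma$ is concave. It equals $0.097\ldots$ at $\sigma=1/2$ and $\nu$ at
$\sigma=1$. This settles $\sigma\ge1/2$. On $[0,1/2]$ the concave function $1-2g+\mu\sigma$ is at least $0.4$, as
its values at the ends are $0.4$ and $0.418\ldots$. Finally $z-v^2/3\le\mu v-v^2/3-v^3/9$. The right side is largest
at $v=\sqrt{1+3\mu}-1=0.856\ldots$, where it equals $0.384\ldots<0.4$. \qed

\section{Proof of Lemma \ref{lem:num2}}
We use $g(s)=0.42999\ldots$, $\nu/s=0.51254\ldots$ and $\nu s/2=0.03321\ldots$.

(1) The function $C_0+A$ vanishes at $0$, and its derivative there is $c-\nu-\nu/s>0.002$. Its second derivative on
$(0,s)$ is $\nu/s-g>0$. So it is nonnegative on $[0,s]$.

(2) The function $\varphi$ is affine in $\omega$. For $\omega=0$ it is $\mu-g\ge0$. For $\omega=1$ it is concave in
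$\sigma$, with $\varphi(s)>0.28$ and $\varphi(1)>0.15$. Also $\int_s^1h=g(s)-s+\nu<0.26$.

(3) To five decimal places,
\begin{align*}
\int_s^1e^{s-\sigma}\,d\sigma&=1-e^{s-1}=0.47271,\\
\int_s^1\sigma e^{s-\sigma}\,d\sigma&=1+s-2e^{s-1}=0.30542,\\
\int_s^1g(\sigma)e^{s-\sigma}\,d\sigma&=(1-s)g(s)=0.27520 .
\end{align*}
Hence $\int_s^1e^{s-\sigma}\varphi(\sigma)\,d\sigma\ge0.110+0.014\,\omega$. Further,
$C_0(s)=\delta+s-g(s)-\nu s/2>0.012$ and $\delta(1-e^{-s})>0.034$. So the left side of (3) is at least
$0.156-0.020\,\omega\ge0.136$. The right side is $g(s)-\gamma<0.13$. \qed

\end{document}
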